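\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TC}{\mathbb{T}^{\mathbb{C}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Weighted cscK metrics: a short proof of existence]
{Weighted cscK metrics: a short proof that coercivity implies existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

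\begin{document}

\begin{abstract}
We give a short proof, including all the a priori estimates, that coercivity of the weighted Mabuchi energy modulo a complex torus implies the existence of a weighted cscK metric. The weight need not be log-concave. Solutions of Chen's continuity path turn out to be already well placed in their torus orbits, so a single estimate covers the whole path, including its endpoint. This estimate follows from Alexandrov's maximum principle and one integration by parts. The proof uses no geodesic convexity, no weak solutions and no Moser iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a compact K\"ahler manifold $(X,\omega_0)$ of dimension $n$ and a compact torus $\T\subset\mathrm{Aut}_{\mathrm{red}}(X)$ preserving $\omega_0$, with Lie algebra $\mathfrak t$. Write $dd^c=2i\partial\bar\partial$ and $\omega^{[n]}=\omega^n/n!$. Let $\K$ be the space of smooth $\T$-invariant functions $\varphi$ with $\omega_\varphi:=\omega_0+dd^c\varphi>0$. The moment maps $\mu_\varphi=\mu_0+d^c\varphi$ of the forms $\omega_\varphi$ all have the same image, a polytope $P\subset\mathfrak t^*$ \cite[Lemma 1]{Lah19}.

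Fix weights $\vv\in C^\infty(P,\R_{>0})$ and $\ww\in C^\infty(P,\R)$. The weighted Ricci form and scalar curvature are
\[
\Ric_\vv(\omega_\varphi)=\Ric(\omega_\varphi)-\tfrac12dd^c\log\vv(\mu_\varphi),\qquad
\Scal_\vv(\omega_\varphi)=2\vv(\mu_\varphi)\Lambda_{\vv}\Ric_\vv(\omega_\varphi),
\]
where $\Lambda_\vv$ is the weighted trace recalled in Section \ref{s:id}. Following Lahdili \cite{Lah19}, we call $\omega_\varphi$ a \emph{$(\vv,\ww)$-cscK metric} if $\Scal_\vv(\omega_\varphi)=\ww(\mu_\varphi)$. Suitable weights give cscK metrics, extremal metrics, K\"ahler--Ricci solitons and extremal Sasaki structures. The solutions are the critical points of Lahdili's weighted Mabuchi energy $\M=\M_{\vv,\ww}$, given by\footnote{The display in \cite{DJL2} has an extra factor $\vv(\mu_\varphi)$. The functional of \cite{Lah19} meant there, to which the Chen--Tian formula and the Futaki invariant of \cite{DJL2} refer, is \eqref{mab}.}
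\begin{equation}\label{mab}
D_\varphi\M(f)=-\int_Xf\,\big(\Scal_\vv(\omega_\varphi)-\ww(\mu_\varphi)\big)\,\omega_\varphi^{[n]},\qquad \M(0)=0.
\end{equation}
For $\gamma\in\TC$, let $\gamma\cdot\varphi$ be the potential of $\gamma^*\omega_\varphi$ with zero Monge--Amp\`ere energy, and let $d_1$ be the Darvas distance. We prove the following.

\begin{theorem}\label{t:main}
Suppose that the weights $\vv>0$ and $\ww$ satisfy
\begin{equation}\label{norm}
\int_X\big(\Scal_\vv(\omega_\varphi)-\ww(\mu_\varphi)\big)\,\omega_\varphi^{[n]}=0\qquad\text{for all }\varphi\in\K,
\end{equation}
and that for some $A,B>0$
\begin{equation}\label{coer}
\M(\varphi)\geq A\inf_{\gamma\in\TC}d_1(0,\gamma\cdot\varphi)-B\qquad\text{for all }\varphi\in\K.
\end{equation}
Then $[\omega_0]$ contains a $(\vv,\ww)$-cscK metric.
\end{theorem}

For log-concave $\vv$ this is the main theorem of Di Nezza--Jubert--Lahdili \cite[Theorem 1.1]{DJL2}, which rests on their estimates in \cite{DJL1}. Han--Liu \cite{HL} treated weighted extremal metrics independently. Both works extend the theorem of Chen--Cheng \cite{CC1,CC2} on cscK metrics. Jubert--Pan \cite{JP} recently removed log-concavity from the integral Laplacian estimates, keeping the rest of the argument of \cite{DJL2}. Thus only the proof given here is new.

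In these works, the continuity path of Chen \cite{Ch} is started by Hashimoto's perturbation argument \cite{Has}. The energy is bounded along the path using convexity along weak geodesics \cite{BB,Lah23}. To reach the endpoint, the solutions are moved by elements of $\TC$. This destroys the bounds on the twisting form, so one needs estimates for a more singular system, then a weak limit, and then a regularity theorem for that limit.

We also follow Chen's path, but none of these steps is needed, for three reasons.

\begin{enumerate}
\item[(a)] \emph{The solutions never have to be moved.} A solution is a critical point of $\M+s\J$, where $s>0$ and $\J$ is an Aubin-type functional. Since $\M$ is constant on $\TC$-orbits, the solution minimizes $\J$ on its own orbit (Proposition \ref{p:orbit}). Coercivity modulo $\TC$ therefore bounds its entropy, uniformly as $s\to0$.
\item[(b)] \emph{The path starts for free, and $\M$ decreases along it.} We choose the twisting form so that $\omega_0$ is a solution. Monotonicity comes from the same positivity that gives openness (Proposition \ref{p:open}).
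\item[(c)] \emph{One maximum principle gives both sup-norm estimates.} Lemma \ref{l:abp} yields the $C^0$-estimate. It also turns an $L^p$-bound on the trace into the $C^2$-estimate in a few lines. The $L^p$-bound is a single integration by parts.
\end{enumerate}

Several ideas are borrowed. Minimization on an orbit and monotonicity of the K-energy go back to Bando--Mabuchi \cite{BM} for Aubin's path; the former also appears in the uniqueness proofs of \cite{BB,CPZ}. The Poisson equation in (b) occurs in \cite{Has,DJL2}, where its effect on the twisting form is afterwards undone; we simply keep the modified form. The three stages of the estimate are those of Chen--Cheng \cite{CC1,CC2}. So are the auxiliary Monge--Amp\`ere equation, its combination with Alexandrov's principle, and the functions $F+\lambda\varphi$ and $e^{F/2}|\nabla F|^2$ below. Bounding a Monge--Amp\`ere potential by Alexandrov's principle is the argument of B{\l}ocki \cite{Blo}, and its use as a mean value inequality is modelled on \cite[Theorem 9.20]{GT}. The Chern--Lu formula was applied to cscK metrics in \cite{PTT}, and the observation that it makes log-concavity unnecessary is due to Jubert--Pan \cite{JP}.

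Besides the Bochner and Chern--Lu formulas and standard elliptic theory, we use four classical results.
\begin{enumerate}
\item[(Y)] Every smooth positive volume form of mass $\int_X\omega_0^n$ equals $\omega_\psi^n$ for a unique smooth K\"ahler potential $\psi$ with $\sup\psi=0$ \cite{Yau}.
\item[(T)] There are $\alpha\in(0,1]$ and $C$ such that $\int_Xe^{-\alpha\varphi}\omega_0^n\leq C$, and hence $\int_X|\varphi|\,\omega_0^n\leq C/\alpha$, for all $\varphi\in\K$ with $\sup\varphi=0$ \cite{Tia}.
\item[(W)] Bounds on $|\varphi|$, on $|dd^c\varphi|_{\omega_0}$ and on the Lipschitz norm of $\log(\omega_\varphi^n/\omega_0^n)$ give a bound on $\varphi$ in $C^{2,\beta}$ for some $\beta\in(0,1)$ \cite{Wan,TWWY}.
\item[(D)] $\int_X|\varphi|(\omega_0^n+\omega_\varphi^n)\leq C\,d_1(0,\varphi)$ for all $\varphi\in\K$ \cite[Theorem 3]{Dar}.
\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{s:esti} contains the a priori estimates. Section \ref{s:open} sets up the path and proves (b). Section \ref{s:close} proves (a) and concludes.

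\section{Estimates for the weighted system}\label{s:esti}

For $\varphi\in\K$ define the measure $dm=dm_\varphi$, the function $F=F_\varphi$ and the entropy by
\[
dm=\vv(\mu_\varphi)\,\omega_\varphi^{[n]}=e^F\omega_0^{[n]},\qquad \Ent_\vv(\varphi)=\int_XF\,dm .
\]
Let $\Lambda$ be the trace and $\Delta_\vv$ the weighted Laplacian of $\omega_\varphi$. We study the equation
\begin{equation}\label{system}
\Delta_\vv F=\Lambda\rho+\Psi(x,\mu_\varphi(x)),
\end{equation}
where $\rho$ is a smooth real $(1,1)$-form and $\Psi\in C^\infty(X\times P)$.

\begin{theorem}\label{t:esti}
Let $\varphi\in\K$ solve \eqref{system}, with $\sup\varphi=0$ and $\Ent_\vv(\varphi)\leq E_0$. Then
\[
C^{-1}\omega_0\leq\omega_\varphi\leq C\omega_0,\qquad \|\varphi\|_{C^k}\leq C_k\quad(k\geq0).
\]
The constants depend only on $(X,\omega_0,\T,\vv)$, on $E_0$, and on bounds for $\rho$, $\Psi$ and their derivatives.
\end{theorem}

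In this section $c$, $C$ and $O(\cdot)$ refer to positive constants with this dependence, and $\vol$ is the volume for $\omega_0^{[n]}$.

\subsection{Weighted identities}\label{s:id}
Functions and forms are $\T$-invariant. The symbols $\nabla$, $\la\cdot,\cdot\ra$, $|\cdot|$, $\Lambda$ and $\Delta=\Lambda dd^c$ refer to $\omega_\varphi$, and $(1,1)$-forms are normed so that $\la\omega_\varphi,\theta\ra=\Lambda\theta$. For a real $(1,1)$-form $\theta$, define the symmetric endomorphism $\theta^\sharp$ by $\la\theta^\sharp Y,Z\ra=\theta(Y,JZ)$. The Hessian of a function splits into $J$-invariant and anti-invariant parts:
\[
\nabla df=\tfrac12dd^cf(\cdot,J\cdot)+\nabla^-df .
\]

Fix a basis $(\xi_a)$ of $\mathfrak t$ and put $V_a=-J\xi_a$. These real holomorphic vector fields do not depend on $\varphi$, and
\[
\nabla\mu^a_\varphi=V_a,\qquad \mu_\varphi^a=\mu_0^a+V_a\varphi,\qquad \mathcal L_{V_a}\omega_\varphi=dd^c\mu_\varphi^a .
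\]
A moment map $\mu_\theta$ of a closed $(1,1)$-form $\theta$ satisfies $\nabla\mu_\theta^a=\theta^\sharp V_a$. We give $dd^cf$ the moment map $(V_af)_a$ and $\Ric(\omega_\varphi)$ the moment map $-\frac12\Delta\mu_\varphi$, and extend linearly. These choices are compatible, since $V_a\log(\omega_\varphi^n/\omega_0^n)=\Delta\mu^a_\varphi-\Delta_{\omega_0}\mu_0^a$.

Let $\ell=\log\vv$. We write $\ell_a,\ell_{ab}$ for its partial derivatives evaluated at $\mu_\varphi$, and sum over repeated indices $a,b$. The divergence for $dm$, the weighted trace and the weighted Laplacian are
\[
\dv_\vv Y=\dv Y+\ell_a\la V_a,Y\ra,\qquad \Lambda_\vv\theta=\Lambda\theta+\ell_a\mu_\theta^a,\qquad
\Delta_\vv f=\Lambda_\vv dd^cf=\dv_\vv\nabla f.
\]
From the definitions,
\begin{equation}\label{ric}
2\Ric_\vv=2\Ric(\omega_0)-dd^cF,\qquad
\frac{\Scal_\vv(\omega_\varphi)}{\vv(\mu_\varphi)}=2\Lambda_\vv\Ric(\omega_0)-\Delta_\vv F .
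\end{equation}
The main quantity to be estimated is
\[
S:=\Lambda\omega_0\geq c\,e^{-F/n},
\]
where the inequality is that of the arithmetic and geometric means. Since moment maps take values in $P$, every $\psi\in\K$ satisfies
\begin{equation}\label{lap}
\Delta_\vv\psi=\Lambda\omega_\psi-S+O(1);\qquad\text{in particular}\quad\Delta_\vv\varphi=-S+O(1).
\end{equation}

\begin{lemma}
For a closed $(1,1)$-form $\theta$ with moment map $\mu_\theta$ and a function $f$,
\begin{align}
\dv_\vv(\theta^\sharp\nabla f)&=\la\theta,dd^cf\ra+\la\nabla\Lambda\theta+\ell_a\nabla\mu_\theta^a,\nabla f\ra\label{div}\\
&=\la\theta,dd^cf\ra+\la\nabla\Lambda_\vv\theta,\nabla f\ra-\ell_{ab}\,\mu_\theta^a\,V_bf,\label{div2}\\
\Delta_\vv|\nabla f|^2&=|dd^cf|^2+2|\nabla^-df|^2+2\la\nabla\Delta_\vv f,\nabla f\ra\label{boch}\\
&\qquad+2\Ric_\vv(\nabla f,J\nabla f)-\ell_{ab}\,V_af\,V_bf.\notag
\end{align}
\end{lemma}

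\begin{proof}
The trace of $\theta^\sharp\circ\nabla df$ is $\la\theta,dd^cf\ra$. Since $\theta$ is closed, $\dv\theta^\sharp=\nabla\Lambda\theta$. Also $\la V_a,\theta^\sharp\nabla f\ra=\la\nabla\mu_\theta^a,\nabla f\ra$. This gives \eqref{div}, and \eqref{div2} follows from $\nabla\ell_a=\ell_{ab}V_b$.

The Bochner formula for the measure $dm$ reads
\[
\tfrac12\Delta_\vv|\nabla f|^2=|\nabla df|^2+\la\nabla\Delta_\vv f,\nabla f\ra+\big(\mathrm{ric}-\nabla d\,\ell(\mu_\varphi)\big)(\nabla f,\nabla f).
\]
Here $2|\nabla df|^2=|dd^cf|^2+2|\nabla^-df|^2$, and the $J$-invariant part of the last tensor is $\Ric_\vv(\cdot,J\cdot)$. As $V_a$ is holomorphic, $\nabla^-d\mu_\varphi^a=0$. So $\nabla^-d\,\ell(\mu_\varphi)$ is the anti-invariant part of $\ell_{ab}\,d\mu_\varphi^a\otimes d\mu_\varphi^b$. Its value on $(\nabla f,\nabla f)$ is $\frac12\ell_{ab}V_afV_bf$, because $d\mu^a_\varphi(J\nabla f)=-\xi_af=0$.
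\end{proof}

\subsection{The Alexandrov maximum principle}

\begin{lemma}\label{l:abp}
There are $C_0,c_0>0$, depending only on $(X,\omega_0,\T,\vv)$, such that for all $\varphi\in\K$, all smooth $u$ and all $\delta>0$,
\[
\int_{\{u\geq\max u-\delta\}}\Big(C_0(1+S)-\delta^{-1}\Delta_\vv u\Big)_+^{2n}\,e^{2F}\,\omega_0^{[n]}\geq c_0 .
\]
\end{lemma}

\begin{proof}
After scaling $u$ we may take $\delta=1$. Choose holomorphic coordinates on the closed unit ball, centred at a maximum point of $u$, in which $\omega_0$ is uniformly equivalent to the Euclidean metric. Put $\tilde u=u-|z|^2$.

For $y\in\R^{2n}$ with $|y|<\frac12$, the function $\tilde u-y\cdot z$ is larger at $0$ than on the boundary. It therefore has an interior maximum, where $D\tilde u=y$, $D^2\tilde u\leq0$ and $u\geq\max u-1$. So $D\tilde u$ maps
\[
\Gamma=\{|D\tilde u|<\tfrac12,\ D^2\tilde u\leq0,\ u\geq\max u-1\}
\]
onto the ball of radius $\frac12$, and the area formula gives $\int_\Gamma\det(-D^2\tilde u)\geq c$.

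In these coordinates $\Delta=\sum a^{ij}\partial_i\partial_j$, with $\det(a^{ij})\geq ce^{-2F}$. On $\Gamma$ the arithmetic-geometric mean inequality gives $\det(-D^2\tilde u)\leq Ce^{2F}(-\Delta\tilde u)^{2n}$. Finally $|Du|\leq3$ on $\Gamma$, so there
\[
0\leq-\Delta\tilde u=-\Delta_\vv u+\ell_aV_au+\Delta|z|^2\leq-\Delta_\vv u+C_0(1+S).\qedhere
\]
\end{proof}

\subsection{Uniform estimates}
For the rest of the section, $\varphi$ is as in Theorem \ref{t:esti}. By \eqref{system}, $|\Delta_\vv F|\leq C(1+S)$. By \eqref{lap} we can then fix a uniform $\lambda>0$ such that
\begin{equation}\label{lambda}
\Delta_\vv(F-\lambda\varphi)\geq(C_0+1)S-C,\qquad \Delta_\vv(F+\lambda\varphi)\leq C-S .
\end{equation}

\begin{prop}\label{p:c0}
We have $|\varphi|+|F|\leq C$. Consequently $S\geq c$.
\end{prop}

\begin{proof}
Since $xe^x\geq-1/e$, the entropy bound controls $\int_X|F|\,dm$. By (Y) we can solve
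\[
\omega_\psi^n=b^{-1}\sqrt{1+F^2}\;\omega_\varphi^n,\qquad\sup\psi=0,
\]
with a constant $b\in[1,C]$. Uniqueness shows that $\psi\in\K$. The arithmetic-geometric mean inequality gives $\Lambda\omega_\psi\geq c|F|^{1/n}$.

Let $\varepsilon=\alpha/4$, with $\alpha$ as in (T), and let $H=F-\lambda\varphi+\varepsilon\psi$. By \eqref{lap} and \eqref{lambda},
\[
C_0(1+S)-\Delta_\vv H\leq C-c|F|^{1/n}.
\]
Apply Lemma \ref{l:abp} to $H$ with $\delta=1$. The integrand is bounded, and it vanishes where $|F|$ exceeds a uniform constant $K$. So the set $\{H\geq\max H-1,\ |F|\leq K\}$ has volume at least $c$. On this set $\max H\leq1+K+\lambda|\varphi|$. Integrating over it and using (T), we get $\max H\leq C$. Hence
\begin{equation}\label{Fpsi}
F\leq C-\varepsilon\psi,
\end{equation}
and (T) bounds $\int_Xe^{4F}\omega_0^n$. It follows that $e^F$ and $e^{F_\psi}\leq C\sqrt{1+F^2}\,e^F$ are bounded in $L^3$.

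Next apply Lemma \ref{l:abp} to $u=-\varphi$ with $\delta=1/C_0$. By \eqref{lap} we obtain
\[
\int_{\{\varphi\leq\min\varphi+\delta\}}e^{2F}\omega_0^{[n]}\geq c .
\]
By H\"older's inequality the domain of integration has volume at least $c$, so the $L^1$-bound in (T) gives $\min\varphi\geq-C$. This step uses only the $L^3$-bound on $e^F$. Applied to $\omega_\psi$, it gives $\min\psi\geq-C$, and then $F\leq C$ by \eqref{Fpsi}.

At a minimum point of $F+\lambda\varphi$, \eqref{lambda} gives $S\leq C$, hence $F\geq-C$ there. As $\varphi$ is bounded, $F\geq-C$ everywhere.
\end{proof}

\subsection{Integral estimates for the trace}
Let $\mathcal T=\nabla^{\omega_0}-\nabla$ be the difference of the Levi-Civita connections. At a given point take an $\omega_\varphi$-unitary frame $(e_i)$ of $T^{1,0}X$, so that $S=\sum_i|e_i|_{\omega_0}^2$, and put
\[
N=\sum_{i,j}|\mathcal T(e_i,e_j)|^2_{\omega_0}.
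\]

\begin{lemma}\label{l:cl}
We have
\begin{gather}
|\nabla S|^2\leq2SN,\qquad|\nabla\Lambda\rho|\leq C\big(\sqrt{SN}+S^{3/2}\big),\label{kato}\\
\Delta_\vv S\geq2N-\la dd^cF,\omega_0\ra-CS^2.\label{cl}
\end{gather}
\end{lemma}

\begin{proof}
For any $(1,1)$-form $\rho$,
\[
\sqrt{-1}\,e_i(\Lambda\rho)=\sum_j\Big((\nabla^{\omega_0}_{e_i}\rho)(e_j,\bar e_j)+\rho\big(\mathcal T(e_i,e_j),\bar e_j\big)\Big).
\]
The first term vanishes for $\rho=\omega_0$. Since $|\nabla f|^2=2\sum_i|e_if|^2$, the Cauchy--Schwarz inequality gives \eqref{kato}.

The Chern--Lu formula \cite{Lu} for the identity map $(X,\omega_\varphi)\to(X,\omega_0)$ is
\[
\Delta S=2N+2\la\Ric(\omega_\varphi),\omega_0\ra+O(S^2),
\]
where the last term is a contraction of the curvature of $\omega_0$. Taking the Lie derivative of $S=\Lambda\omega_0$ gives
\[
V_aS=\Lambda(dd^c\mu_0^a)-\la dd^c\mu_\varphi^a,\omega_0\ra=O(S)-\la dd^c\mu_\varphi^a,\omega_0\ra .
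\]
Now $dd^c\ell(\mu_\varphi)=\ell_a\,dd^c\mu_\varphi^a+\ell_{ab}\,d\mu_\varphi^a\wedge d^c\mu_\varphi^b$, so
\[
\Delta_\vv S=2N+2\la\Ric_\vv,\omega_0\ra+\ell_{ab}\la d\mu_\varphi^a\wedge d^c\mu_\varphi^b,\omega_0\ra+O(S^2).
\]
As observed in \cite{JP}, the third term equals $\ell_{ab}\,\omega_0(V_a,JV_b)$, which is bounded. We conclude by \eqref{ric} and $S\geq c$.
\end{proof}

\begin{prop}\label{p:lp}
For every $p\geq1$ we have $\int_XS^p\,dm\leq C_p$.
\end{prop}

\begin{proof}
Let $G=F+\lambda\varphi-\lambda'$, with a constant $\lambda'$ chosen below. By Lemma \ref{l:cl},
\[
\Delta_\vv\log S\geq-S^{-1}\la dd^cF,\omega_0\ra-CS\geq-S^{-1}\la dd^cG,\omega_0\ra-C_1S,
\]
where we used $\la dd^c\varphi,\omega_0\ra=S-|\omega_0|^2\geq-S^2$. The constant $C_1$ does not depend on $\lambda'$. By Proposition \ref{p:c0} we can choose $\lambda'$ so that $-C\leq G\leq-C_1-1$. Put
\[
u=\log S+pG^2.
\]
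Since $\Delta_\vv G\leq C-S$ by \eqref{lambda}, we get
\begin{equation}\label{u}
\Delta_\vv u\geq-S^{-1}\la dd^cG,\omega_0\ra+S+2p|\nabla G|^2-C_p .
\end{equation}

We integrate the first term by parts. The endomorphism $\Theta=S^{-1}\omega_0^\sharp$ satisfies $0\leq\Theta\leq1$. The vector field $Z=S^{-1}\ell_a\nabla\mu_0^a$ satisfies $|Z|\leq CS^{-1/2}\leq C$. Use \eqref{div} with $\theta=\omega_0$, and then substitute $\nabla\log S=\nabla u-2pG\nabla G$:
\begin{align*}
-\int_X\frac{e^{pu}}S\la dd^cG,\omega_0\ra\,dm
&=\int_Xe^{pu}\big\la p\Theta\nabla u+(1-\Theta)\nabla\log S+Z,\nabla G\big\ra\,dm\\
&=\int_Xe^{pu}\big\la(p\Theta+1-\Theta)\nabla u-2pG(1-\Theta)\nabla G+Z,\nabla G\big\ra\,dm\\
&\geq-\int_Xe^{pu}\big(p|\nabla u|+C\big)|\nabla G|\,dm .
\end{align*}
The last line uses $0\leq p\Theta+1-\Theta\leq p$ and $G<0$. Together with \eqref{u}, this yields
\begin{align*}
0&=\int_Xe^{pu}\big(\Delta_\vv u+p|\nabla u|^2\big)\,dm\\
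&\geq\int_Xe^{pu}\big(p|\nabla u|^2-p|\nabla u||\nabla G|+2p|\nabla G|^2-C|\nabla G|+S-C_p\big)\,dm\\
&\geq\int_Xe^{pu}(S-C_p')\,dm .
\end{align*}
Since $G$ is bounded, $e^{pu}$ is comparable to $S^p$. Hence $\int_XS^{p+1}dm\leq C_p''\int_XS^p\,dm$, and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Gradient and second order estimates}

\begin{prop}\label{p:c2}
We have $|\nabla F|^2+S\leq C$.
\end{prop}

\begin{proof}
Put $W=|\nabla F|^2$ and $Q=e^{F/2}W+S$. We first show that
\begin{equation}\label{Q}
\Delta_\vv Q\geq-CS^nQ .
\end{equation}
We have
\[
e^{-F/2}\Delta_\vv(e^{F/2}W)=\Delta_\vv W+dd^cF(\nabla F,J\nabla F)+2\nabla^-dF(\nabla F,\nabla F)+\tfrac14W^2+\tfrac12W\Delta_\vv F.
\]
Insert \eqref{boch} and \eqref{ric}. The two terms $\pm dd^cF(\nabla F,J\nabla F)$ cancel, and
\[
2|\nabla^-dF|^2+2\nabla^-dF(\nabla F,\nabla F)+\tfrac14W^2=2\big|\nabla^-dF+\tfrac12(dF\otimes dF)^-\big|^2\geq0,
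\]
where $(\cdot)^-$ is the anti-invariant part. Since $F$ is bounded, $\omega_\varphi\leq CS^{n-1}\omega_0$, so $|V_a|^2\leq CS^{n-1}$. The terms $\Ric(\omega_0)(\nabla F,J\nabla F)$, $\ell_{ab}V_aF\,V_bF$ and $W\Delta_\vv F$ are therefore $O(S^nW)$, and
\[
\Delta_\vv(e^{F/2}W)\geq e^{F/2}|dd^cF|^2-C|\nabla\Delta_\vv F|\sqrt W-CS^nW .
\]
Differentiating \eqref{system} and using \eqref{kato} gives $|\nabla\Delta_\vv F|\leq C(\sqrt{SN}+S^{3/2}+S^{(n-1)/2})$. By Young's inequality and $S\geq c$,
\[
\Delta_\vv(e^{F/2}W)\geq e^{F/2}|dd^cF|^2-2N-CS^nQ .
\]
On the other hand $|\omega_0|\leq S$, so \eqref{cl} implies
\[
\Delta_\vv S\geq2N-e^{F/2}|dd^cF|^2-CS^2 .
\]
The sum of the last two inequalities is \eqref{Q}.

Now apply Lemma \ref{l:abp} to $Q$ with $\delta=\frac12\max Q$, and let $\Omega=\{Q\geq\delta\}$. By \eqref{Q} and Proposition \ref{p:lp},
\[
c\leq\int_\Omega S^{2n^2}\omega_0^{[n]}\leq C\,\vol(\Omega)^{1/2}.
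\]
Therefore $\max Q\leq C\int_XQ\,dm$. This integral is bounded, because
\[
\int_XW\,dm=-\int_XF\,\Delta_\vv F\,dm\leq C\int_XS\,dm\leq C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:esti}]
Propositions \ref{p:c0} and \ref{p:c2} give $C^{-1}\omega_0\leq\omega_\varphi\leq C\omega_0$ and a Lipschitz bound on $F$. The map $\mu_\varphi$ is also uniformly Lipschitz, since $d\mu_\varphi^a=-\omega_\varphi(\xi_a,\cdot)$. So (W) applies to
\begin{equation}\label{ma}
\log(\omega_\varphi^n/\omega_0^n)=F-\ell(\mu_\varphi)
\end{equation}
and bounds $\varphi$ in $C^{2,\beta}$. Suppose that $\varphi$ is bounded in $C^{k,\beta}$ for some $k\geq2$. Schauder estimates for \eqref{system} bound $F$ in $C^{k,\beta}$. The right-hand side of \eqref{ma} is then bounded in $C^{k-1,\beta}$, and Schauder estimates for the first derivatives of \eqref{ma} bound $\varphi$ in $C^{k+1,\beta}$.
\end{proof}

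\section{A first twisted solution and openness}\label{s:open}

\subsection{The continuity path}
From now on we assume \eqref{norm}. In particular $\M$ is unchanged by adding constants to $\varphi$. Condition \eqref{norm} also allows us to solve the linear equation
\[
\Delta_{\omega_0,\vv}\,h_0=\frac{\Scal_\vv(\omega_0)-\ww(\mu_0)}{\vv(\mu_0)}
\]
for a smooth invariant function $h_0$. Fix $s_0>0$ so large that $h:=h_0/s_0$ lies in $\K$, and set $\chi=\omega_h$. For $s\in[0,s_0]$ consider the equation
\begin{equation}\label{path}
\mathcal R_s(\varphi):=\frac{\Scal_\vv(\omega_\varphi)-\ww(\mu_\varphi)}{\vv(\mu_\varphi)}-s\,\Delta_\vv(h-\varphi)=0 .
\end{equation}
By construction $\varphi=0$ is a solution for $s=s_0$. The solutions for $s=0$ are the $(\vv,\ww)$-cscK metrics.

We have $\Delta_\vv(h-\varphi)=\Lambda_\vv\chi-\tilde\vv(\mu_\varphi)$, where $\tilde\vv(y)=n+\la d\ell(y),y\ra$. So \eqref{path} is the weighted version of Chen's path, with twisting form $\chi$ and $s=(1-t)/t$. With $\ww_s=\ww/\vv-s\tilde\vv$, formula \eqref{ric} gives
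\begin{equation}\label{path2}
\mathcal R_s(\varphi)=\Lambda_\vv(2\Ric_\vv-s\chi)-\ww_s(\mu_\varphi)
=\Lambda_\vv\big(2\Ric(\omega_0)-s\chi\big)-\ww_s(\mu_\varphi)-\Delta_\vv F .
\end{equation}
Thus \eqref{path} has the form \eqref{system}, with $\rho$ and $\Psi$ bounded in $C^\infty$ uniformly in $s\in[0,s_0]$.

\subsection{Linearization}
The next computation is well known; compare \cite[Lemma B.1]{Lah19} and \cite{Has}.

\begin{lemma}\label{l:lin}
Let $\theta=2\Ric_\vv-s\chi$ and $Lf=\Delta_\vv^2f+\dv_\vv(\theta^\sharp\nabla f)$. Then
\[
D_\varphi\mathcal R_s(f)=\la\nabla\mathcal R_s(\varphi),\nabla f\ra-Lf.
\]
The operator $L$ is elliptic and self-adjoint for $dm$, and
\begin{equation}\label{pos}
\int_Xf\,Lf\,dm=\int_X\Big(2|\nabla^-df|^2+s\,\chi(\nabla f,J\nabla f)\Big)\,dm .
\end{equation}
\end{lemma}

\begin{proof}
In the direction $f$, the variation of $\mu_\varphi^a$ is $V_af$, so that of $\ww_s(\mu_\varphi)$ is $\la\nabla\ww_s(\mu_\varphi),\nabla f\ra$. The variation of $F$ is $\Delta_\vv f$, so that of $\theta$ is $-dd^c\Delta_\vv f$; this contributes $-\Delta_\vv^2f$. With $\theta$ held fixed, the variation of $\Lambda_\vv\theta$ is
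\[
-\la\theta,dd^cf\ra+\ell_{ab}\,\mu_\theta^a\,V_bf=\la\nabla\Lambda_\vv\theta,\nabla f\ra-\dv_\vv(\theta^\sharp\nabla f),
\]
by \eqref{div2}. Adding these terms in \eqref{path2} gives the formula for $D_\varphi\mathcal R_s$. Ellipticity and self-adjointness are clear.

Integrating \eqref{div2} with $dd^cf$ in place of $\theta$ gives
\[
\int_X\big(|dd^cf|^2-\ell_{ab}V_afV_bf\big)\,dm=\int_X(\Delta_\vv f)^2dm .
\]
The integral of \eqref{boch} then becomes
\[
\int_X\big((\Delta_\vv f)^2-2\Ric_\vv(\nabla f,J\nabla f)\big)\,dm=2\int_X|\nabla^-df|^2dm,
\]
which is equivalent to \eqref{pos}.
\end{proof}

\subsection{Openness and monotonicity of the Mabuchi energy}

\begin{prop}\label{p:open}
Let $\varphi\in\K$ solve \eqref{path} for some $s_1>0$. Then, for $s$ near $s_1$, there is a $C^1$ family of solutions $\varphi_s\in\K$ with $\varphi_{s_1}=\varphi$, and $s\mapsto\M(\varphi_s)$ is non-decreasing.
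\end{prop}

\begin{proof}
Consider the map $(s,\phi)\mapsto\mathcal R_s(\phi)+\int_X(\phi-\varphi)\,\omega_0^n$, from invariant potentials of class $C^{4,\beta}$ to invariant functions of class $C^{0,\beta}$. Its derivative in $\phi$ at $(s_1,\varphi)$ is $f\mapsto-Lf+\int_Xf\omega_0^n$. By \eqref{pos} the kernel of $L$ consists of the constants, so its range consists of the functions of $dm$-mean zero. The derivative is therefore an isomorphism, and the implicit function theorem gives a $C^1$ family of zeros $\varphi_s$. By \eqref{norm}, $\int_X\mathcal R_s(\phi)\,dm_\phi=0$ for every $\phi$, so these zeros solve \eqref{path}. They are smooth by elliptic regularity.

Differentiating \eqref{path} in $s$ gives $L\dot\varphi_s=-\Delta_\vv(h-\varphi_s)$. By \eqref{mab}, \eqref{path} and \eqref{pos},
\[
\frac d{ds}\M(\varphi_s)=-s\int_X\dot\varphi_s\,\Delta_\vv(h-\varphi_s)\,dm=s\int_X\dot\varphi_s\,L\dot\varphi_s\,dm\geq0.\qedhere
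\]
\end{proof}

\section{Closedness}\label{s:close}

In this section the constants depend on the data of Theorem \ref{t:main} and on $h$ and $s_0$, but not on $s$ or $\varphi$.

\subsection{Energy functionals}
Aubin's functional is
\[
I(\varphi)=\int_X\varphi\,(\omega_0^n-\omega_\varphi^n)=\sum_{j=0}^{n-1}I_j,\qquad
I_j=\int_Xd\varphi\wedge d^c\varphi\wedge\omega_\varphi^j\wedge\omega_0^{n-1-j}\geq0 .
\]
The variation of $dm_\varphi$ in the direction $f$ is $\Delta_\vv f\,dm_\varphi$, and $\Delta_\vv$ is symmetric. So the one-form $f\mapsto\int_Xf\,dm_\varphi$ on the convex set $\K$ is closed. Let $\mathbf E_\vv$ be its primitive with $\mathbf E_\vv(0)=0$, and put
\[
\J(\varphi)=\mathbf E_\vv(\varphi)+\int_X(h-\varphi)\,dm_\varphi .
\]
Then
\begin{equation}\label{dJ}
D_\varphi\J(f)=\int_Xf\,\Delta_\vv(h-\varphi)\,dm=\int_X\la\nabla f,\nabla(\varphi-h)\ra\,dm .
\end{equation}
Hence the solutions of \eqref{path} are the critical points of $\M+s\J$. Like $\M$, the functionals $I$, $\J$ and $\Ent_\vv$ depend only on $\omega_\varphi$.

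\begin{lemma}\label{l:energy}
On $\K$ we have $\;C^{-1}I-C\leq\J\leq CI+C\;$ and $\;\Ent_\vv\leq\M+CI+C$.
\end{lemma}

\begin{proof}
Differentiating along the segment $t\varphi$ gives
\[
\J(\varphi)-\int_Xh\,dm_\varphi=\int_0^1t\int_X\vv(\mu_{t\varphi})\,d\varphi\wedge d^c\varphi\wedge\omega_{t\varphi}^{[n-1]}\;dt .
\]
The integral of $h$ is bounded. Expanding $\omega_{t\varphi}=t\omega_\varphi+(1-t)\omega_0$ shows that the right-hand side is comparable to $\sum_jI_j=I(\varphi)$.

For the second claim normalize $\sup\varphi=0$. Along the same segment, with all quantities evaluated at $t\varphi$, \eqref{ric} gives
\[
\frac d{dt}\Ent_\vv(t\varphi)=\int_X\varphi\,\Delta_\vv F\,dm
=\frac d{dt}\M(t\varphi)+\int_X\varphi\,\Big(2\Lambda_\vv\Ric(\omega_0)-\frac\ww\vv(\mu_{t\varphi})\Big)\,dm .
\]
The last integral is at most $C\int_X|\varphi|\,(\omega_{t\varphi}^n+\omega_0\wedge\omega_{t\varphi}^{n-1})$. For $0\leq j\leq n$, integration by parts and (T) give
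\[
\int_X|\varphi|\,\omega_\varphi^j\wedge\omega_0^{n-j}=\int_X|\varphi|\,\omega_0^n+I_0+\dots+I_{j-1}\leq C+I(\varphi).
\]
It remains to integrate over $t\in[0,1]$.
\end{proof}

\subsection{Solutions minimize $\J$ on their orbit}

\begin{prop}\label{p:orbit}
Assume that $\M$ is bounded from below. If $\varphi\in\K$ solves \eqref{path} for some $s>0$, then $\J(\varphi)\leq\J(\gamma\cdot\varphi)$ for every $\gamma\in\TC$.
\end{prop}

\begin{proof}
Since $\T$ preserves $\omega_\varphi$, we may assume that $\gamma=\gamma_1$, where $\gamma_t$ is the flow of $V=-J\xi$ for some $\xi\in\mathfrak t$. Write $\mu^\xi=\la\mu,\xi\ra$ and set
\[
\varphi_t=\varphi+\int_0^t\gamma_\tau^*\mu_\varphi^\xi\,d\tau,\qquad t\in\R .
\]
Then $\omega_{\varphi_t}=\gamma_t^*\omega_\varphi$. Also $\mu_{\varphi_t}=\gamma_t^*\mu_\varphi$, because both are moment maps of this form with image $P$. In particular $\dot\varphi_t=\mu^\xi_{\varphi_t}$.

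By \eqref{mab} and a change of variables, $\frac d{dt}\M(\varphi_t)$ does not depend on $t$. It vanishes, since $\M$ is bounded from below. As $\varphi$ is a critical point of $\M+s\J$ and $s>0$, it follows that $t=0$ is a critical point of $\J(\varphi_t)$.

By \eqref{dJ}, and since $V(\varphi_t-h)=\mu^\xi_{\varphi_t}-\mu_h^\xi$,
\[
\frac d{dt}\J(\varphi_t)=\int_X\big(\mu^\xi_{\varphi_t}-\mu^\xi_h\big)\,dm_{\varphi_t}
=\int_X\big(\mu^\xi_\varphi-\mu_h^\xi\circ\gamma_{-t}\big)\,dm_\varphi .
\]
This is non-decreasing in $t$, because $V$ is the gradient of $\mu_h^\xi$ for the K\"ahler metric $\chi$. So $\J(\varphi_t)$ is convex in $t$, and $t=0$ is a minimum point.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let
\[
\Sigma=\big\{s\in[0,s_0]\ :\ \eqref{path}\text{ has a solution }\varphi\in\K\text{ with }\M(\varphi)\leq0\big\}.
\]
It contains $s_0$, with the solution $\varphi=0$.

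Let $s\in\Sigma$ be positive, and let $\varphi$ be a corresponding solution. By \eqref{coer}, $\M$ is bounded from below, and there is $\gamma\in\TC$ with $d_1(0,\gamma\cdot\varphi)\leq B/A+1$. By (D), $I(\gamma\cdot\varphi)\leq C$. Proposition \ref{p:orbit} and Lemma \ref{l:energy} now give in turn
\[
\J(\varphi)\leq\J(\gamma\cdot\varphi)\leq C,\qquad I(\varphi)\leq C,\qquad\Ent_\vv(\varphi)\leq C,
\]
with constants independent of $s$. By \eqref{path2} and Theorem \ref{t:esti}, these solutions, normalized by $\sup\varphi=0$, are bounded in $C^\infty$ and satisfy $\omega_\varphi\geq C^{-1}\omega_0$. By the Arzel\`a--Ascoli theorem, $\Sigma$ is closed in $[0,s_0]$.

If $\min\Sigma$ were positive, Proposition \ref{p:open} would give a smaller element of $\Sigma$. Hence $0\in\Sigma$, and $[\omega_0]$ contains a $(\vv,\ww)$-cscK metric.\qed

\end{document}
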